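# Green matrices from two reproducing kernels: a short proof of the Davey–Hill–Mayboroda theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davey, Hill and Mayboroda proved existence, uniqueness, symmetry and scale-invariant estimates for fundamental and Green matrices of elliptic systems with lower order terms. We give a short proof with no approximate Green matrices and no compactness argument. We apply the Lax–Milgram lemma on the subspace of functions that solve the homogeneous equation in a ball, and we define the Green matrix by pairing the resulting kernels for two disjoint balls. The Caccioppoli inequality and the inhomogeneous Moser estimate, both hypotheses of the original theorem, are not needed.

## 1. Introduction

### Previous results

Green functions for scalar equations with bounded measurable coefficients were constructed by Littman, Stampacchia and Weinberger [LSW] and by Grüter and Widman [GW]. Hofmann and Kim [HK] treated systems whose solutions satisfy De Giorgi–Nash estimates, and Kang and Kim [KK] obtained bounds up to the boundary.

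Davey, Hill and Mayboroda [DHM] extended this theory to coercive systems with lower order terms. Their main results are Theorem 3.6, in $\mathbb R^n$, and Theorem 3.10 with Corollary 3.12, in arbitrary domains. We use the numbering of the arXiv version.

To my knowledge, the simplest previous proof of these results is the averaging method of [GW, HK], as carried out in [DHM]. One replaces the Dirac mass by the normalized indicator of a small ball, proves a chain of estimates uniformly in the radius, and extracts limits. Kim and Sakellaris [KS] also use approximate Green functions, and Davey and Isralowitz [DI] rely on the construction in [DHM].

Other constructions serve other purposes. Rosén [R] uses functional calculus for systems without lower order terms. Barton [B], Barton and Duffy [BD], and Conlon, Giunti and Otto [CGO] avoid De Giorgi–Nash–Moser assumptions. They pass through auxiliary operators of higher order and obtain estimates integrated over the pole.

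### What is new

We prove all three results of [DHM] at once. Point evaluation at $y$ is unbounded on the energy space, but it is bounded on the closed subspace of solutions of $L^*u=0$ in $B_r(y)$. It is therefore represented there by a kernel $K_{y,r}$. Let $K^*_{x,s}$ be the corresponding kernel with $L$ and $L^*$ exchanged. For disjoint balls, in scalar notation,
$$K_{y,r}(x)=\mathcal B[K_{y,r},K^*_{x,s}]=K^*_{x,s}(y).$$
The common value is $G(x,y)$. This identity replaces most of the earlier proof.

| Conclusion | Proof in [DHM] | Proof here |
|---|---|---|
| Construction of $G$ | Uniform estimates, weak compactness, diagonal subsequences | The identity |
| Pointwise bound | Inhomogeneous Moser estimate, duality, a second Moser estimate | The identity and the norm of $K_{y,r}$ |
| Energy bound | Pointwise bound, cutoffs, Caccioppoli inequality, passage to the limit | $G(\cdot,y)=K_{y,r}$ outside the ball |
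| Symmetry | Equicontinuity, further subsequences, a double limit | The identity |

One dyadic sum then verifies the equation and the representation formula together.

The theorem also becomes stronger in two ways.

* The Caccioppoli hypothesis A7 of [DHM] is dropped. Local boundedness is needed only for homogeneous equations and for one exponent.
* Away from its pole, $G$ is bounded in the energy space of the operator itself, not only in $Y^{1,2}$. Remark 3.13 of [DHM] notes that this does not follow from their theorem.

Reproducing kernels for spaces of solutions are classical [BS, GS], as are existence proofs for Green functions by duality [L]. The closest precedent I know for rough coefficients is [R], which uses Moser's estimate to represent point evaluation of solutions in a half-space. The Chebyshev argument in Step 2 below is the one used in [HK, DHM]. I have not found the two-ball construction in the literature on such systems.

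## 2. Statement

Let $n\ge3$ and let $\Omega\subset\mathbb R^n$ be open. Put $d_y=\operatorname{dist}(y,\partial\Omega)$, with $d_y=\infty$ if $\Omega=\mathbb R^n$. Put $2^*=\frac{2n}{n-2}$ and $2_*=\frac{2n}{n+2}$. Functions take values in $\mathbb R^N$, and $\langle u\rangle_B$ is the average over $B$ of $u$, extended by zero outside $\Omega$.

The space $Y^{1,2}(U)$ has norm $\|u\|_{L^{2^*}(U)}+\|Du\|_{L^2(U)}$, and $Y_0^{1,2}(U)$ is the closure of $C_c^\infty(U)$ in it.

We consider
$$Lu=-D_\alpha(A^{\alpha\beta}D_\beta u+b^\alpha u)+c^\beta D_\beta u+Vu,$$
whose coefficients are real $N\times N$ matrices. We assume $A\in L^\infty(\Omega)$ and, for some $p>n/2$, that $V\in L^p_{\rm loc}(\Omega)$ and $b,c\in L^{2p}_{\rm loc}(\Omega)$. The latter condition is equivalent to (2.14) of [DHM]. The bilinear form is
$$\mathcal B[u,v]=\int_\Omega A^{\alpha\beta}D_\beta u\cdot D_\alpha v+b^\alpha u\cdot D_\alpha v+c^\beta D_\beta u\cdot v+Vu\cdot v .$$

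The adjoint $L^*$ is the operator of the same type with form $\mathcal B^*[u,v]=\mathcal B[v,u]$. Thus $Lu=0$ in $U$ means $\mathcal B[u,\phi]=0$, and $L^*u=0$ in $U$ means $\mathcal B[\phi,u]=0$, for all $\phi\in C_c^\infty(U)$.

### Hypotheses

**(E) Energy space.** There is a Banach space $X\subset Y_0^{1,2}(\Omega)$ whose norm $\|\cdot\|$ is equivalent to a Hilbert norm and which contains $C_c^\infty(\Omega)$ densely. The form $\mathcal B$ extends from test functions to a bounded form on $X$, and there are $c_0,\gamma>0$ with
$$\|u\|_{Y^{1,2}(\Omega)}\le c_0\|u\|,\qquad \mathcal B[u,u]\ge\gamma\|u\|^2\qquad(u\in X).$$

By density, the extension is still given by the integral when one argument is a test function. For $y\in\Omega$, define the closed subspaces
$$S_r(y)=\{u\in X: Lu=0\text{ in }\Omega\cap B_r(y)\},\qquad S^*_r(y)=\{u\in X: L^*u=0\text{ in }\Omega\cap B_r(y)\}.$$

**(M) Local boundedness.** There are a constant $M$ and radii $R_y\in[d_y,\infty]$ such that
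$$\|u\|_{L^\infty(\Omega\cap B_{r/4}(y))}\le Mr^{1-n/2}\|u\|$$
whenever $0<r<R_y$ and $u\in S_r(y)\cup S_r^*(y)$.

**(H) Hölder continuity.** If $B_{2R_0}(x)\subset\Omega$, there are $\eta\in(0,1)$ and $C_{R_0}\ge1$ such that every $u\in S_{R_0}(x)\cup S^*_{R_0}(x)$ has a representative satisfying
$$|u(z)-u(z')|\le C_{R_0}\Big(\frac{|z-z'|}{R}\Big)^{\eta}\big\langle|u|^{2^*}\big\rangle_{B_R(x)}^{1/2^*}$$
for $0<R\le R_0$ and $z,z'\in B_{R/2}(x)$.

The constants in (H) may depend on the ball $B_{R_0}(x)$. Taking $C_{R_0}\ge1$ is only a normalization.

### The theorem

A *Green matrix* of $L$ is an $N\times N$ matrix function $G(x,y)$, defined for $x\ne y$ in $\Omega$, whose columns $G_k$ satisfy the following conditions.

* **(G1)** For every $y$, $G_k(\cdot,y)\in W^{1,1}_{\rm loc}(\Omega)$ and $\mathcal B[G_k(\cdot,y),\phi]=\phi^k(y)$ for all $\phi\in C_c^\infty(\Omega)$.
* **(G2)** For every $y$ and $r>0$, $G_k(\cdot,y)\in Y^{1,2}(\Omega\setminus\overline{B_r(y)})$. If $\zeta\in C_c^\infty(\Omega)$ is scalar and equals $1$ on $B_r(y)$, then $(1-\zeta)G_k(\cdot,y)\in Y^{1,2}_0(\Omega\setminus\overline{B_r(y)})$.
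* **(G3)** For $f\in L_c^\infty(\Omega)$, the function $u(y)=\int_\Omega G(x,y)^Tf(x)\,dx$ belongs to $X$ and solves $L^*u=f$.

This is Definition 3.9 of [DHM]. For $\Omega=\mathbb R^n$, their Definition 3.3 of the fundamental matrix omits the second sentence of (G2). Our uniqueness proof does not use (G2), so it covers both definitions.

**Theorem.** *Assume (E), (M) and (H). Then $L$ has a unique continuous Green matrix $G$. If $G^*$ is that of $L^*$, then $G(x,y)=G^*(y,x)^T$. The following estimates hold with $C=C(n,N,c_0,\gamma,M)$, and with $C_q$ depending also on $q$.*

**(a)** *For $0<r<R_y$, each column of $G(\cdot,y)$ agrees outside $\overline{B_r(y)}$ with an element of $X$ of norm at most $Cr^{1-n/2}$. In particular,*
$$\|G(\cdot,y)\|_{Y^{1,2}(\Omega\setminus\overline{B_r(y)})}\le Cr^{1-n/2}.$$

**(b)** *For $0<r<R_y$,*
$$\|G(\cdot,y)\|_{L^q(\Omega\cap B_r(y))}\le C_q\,r^{2-n+n/q}\qquad\Big(1\le q<\frac n{n-2}\Big),$$
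$$\|DG(\cdot,y)\|_{L^q(\Omega\cap B_r(y))}\le C_q\,r^{1-n+n/q}\qquad\Big(1\le q<\frac n{n-1}\Big).$$

**(c)** *With negative powers of $\infty$ read as $0$,*
$$|\{x:|G(x,y)|>\tau\}|\le C\tau^{-n/(n-2)}\qquad(\tau>R_y^{2-n}),$$
$$|\{x:|D_xG(x,y)|>\tau\}|\le C\tau^{-n/(n-1)}\qquad(\tau>R_y^{1-n}).$$

**(d)** *For all $x\ne y$,*
$$|G(x,y)|\le C\min\{R_x,R_y,|x-y|\}^{2-n}.$$

**(e)** *If $0<R\le R_0<\min\{|x-y|,d_x/2,d_y/2\}$ and $|x-z|<R/2$, then, with the constants of (H),*
$$|G(x,y)-G(z,y)|\le C\,C_{R_0}\Big(\frac{|x-z|}{R}\Big)^\eta R^{2-n}.$$

*The same estimates hold for $G^*$, and hence for $G^T$ in the second variable.*

### This contains the results of [DHM]

Take $X=\mathbf F_0(\Omega)$. Their assumptions A2, A3, A5 and A6 give (E), and their (H) gives ours by the restriction property A1.

Their hypothesis (IB), with right-hand side zero, exponent $2^*$ and radius $r/2$, gives
$$\|u\|_{L^\infty(B_{r/4}(y))}\le Cr^{1-n/2}\|u\|_{L^{2^*}(B_{r/2}(y))}$$
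for $r<d_y$ and $u\in S_r(y)\cup S_r^*(y)$. So (M) holds with $R_y=d_y$. We obtain their Theorem 3.6 when $\Omega=\mathbb R^n$, and their Theorem 3.10 otherwise.

Their hypothesis (BB) gives the same inequality on balls intersected with $\Omega$, for all $r>0$. It applies because elements of $\mathbf F_0(\Omega)$ vanish on $\partial\Omega$ in their sense, by A4 and density. So (M) holds with $R_y=\infty$, and we obtain their Corollary 3.12.

## 3. Proof

We use the Lax–Milgram lemma in the following form. If $Z\subset X$ is a closed subspace and $\lambda$ is a bounded functional on $Z$, there is a unique $v\in Z$ with $\mathcal B[v,u]=\lambda(u)$ for all $u\in Z$. It satisfies $\|v\|\le\gamma^{-1}\|\lambda\|$. The same holds for $\mathcal B^*$.

For $u\in X$, we set $u(y)=\lim_{\rho\to0}\langle u\rangle_{B_\rho(y)}$ wherever the limit exists. By Lebesgue's theorem, this is a representative of $u$.

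Let $0<r<R_y$ and $u\in S_r(y)\cup S_r^*(y)$. Then $u(y)$ exists by (H), and
$$|u(y)|\le\sup_{\rho>0}|\langle u\rangle_{B_\rho(y)}|\le Cr^{1-n/2}\|u\|.\tag{1}$$
Indeed, for $\rho\le r/4$ use (M). For $\rho>r/4$, Hölder's inequality bounds the average by $C\rho^{1-n/2}\|u\|_{L^{2^*}}$.

### Step 1. Construction, symmetry, (a) and (d)

Let $0<r<R_y$. By (1), the functional $u\mapsto u^k(y)$ is bounded on $S^*_r(y)$. Lax–Milgram gives $K^k_{y,r}\in S_r^*(y)$ with
$$\mathcal B[K^k_{y,r},u]=u^k(y)\quad\text{for all }u\in S_r^*(y),\qquad \|K^k_{y,r}\|\le Cr^{1-n/2}.\tag{2}$$
Likewise, for $0<s<R_x$ there is $K^{*l}_{x,s}\in S_s(x)$ with
$$\mathcal B[u,K^{*l}_{x,s}]=u^l(x)\quad\text{for all }u\in S_s(x).\tag{3}$$
Let $K_{y,r}$ and $K^*_{x,s}$ be the matrices with these columns.

A test function supported outside $\overline{B_r(y)}$ belongs to $S_r^*(y)$ and vanishes at $y$. So (2), and similarly (3), give
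$$LK^k_{y,r}=0\ \text{ in }\Omega\setminus\overline{B_r(y)},\qquad L^*K^{*l}_{x,s}=0\ \text{ in }\Omega\setminus\overline{B_s(x)}.\tag{4}$$

Now suppose that $r+s\le|x-y|$. By (4), $K^k_{y,r}\in S_s(x)$ and $K^{*l}_{x,s}\in S^*_r(y)$. We may therefore insert each kernel into the equation of the other:
$$\big(K_{y,r}(x)\big)_{lk}=\mathcal B[K^k_{y,r},K^{*l}_{x,s}]=\big(K^*_{x,s}(y)\big)_{kl}.\tag{5}$$

The right side does not depend on $r$. Any two radii $r<\min\{R_y,|x-y|\}$ can be paired with the same small $s$, so they give the same value of $K_{y,r}(x)$. We may thus define
$$G(x,y):=K_{y,r}(x)\qquad\text{for any }0<r<\min\{R_y,|x-y|\}.\tag{6}$$
Define $G^*$ from $K^*$ in the same way.

Identity (5) now says that $G(x,y)=G^*(y,x)^T$. Statement (a) follows from (6) and (2).

For (d), take $r=s=\frac12\min\{R_x,R_y,|x-y|\}$ and apply (1) to $K^k_{y,r}\in S_s(x)$:
$$|G_k(x,y)|\le Cs^{1-n/2}\|K^k_{y,r}\|\le Cr^{2-n}.$$

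The hypotheses are symmetric in $L$ and $L^*$, so everything proved for $G$ also holds for $G^*$.

### Step 2. Consequences of (a): statements (b), (c) and (G2)

Fix $y$ and write $B_r=B_r(y)$. Let $(h,m,a)$ be either
$$(|G(\cdot,y)|,\ 2^*,\ n-2)\qquad\text{or}\qquad(|DG(\cdot,y)|,\ 2,\ n-1),$$
where the gradient is taken in $\Omega\setminus\{y\}$. In both cases $n/a<m$, and (a) gives
$$\int_{\Omega\setminus B_r}h^m\le Cr^{n-am}\qquad(0<r<R_y).$$

For $1\le q<n/a$, Hölder's inequality yields
$$\int_{\Omega\cap (B_r\setminus B_{r/2})}h^q\le C_q\,r^{n-aq}.$$
Summing over the radii $2^{-j}r$, $j\ge0$, proves (b).

For $\tau>R_y^{-a}$, put $r=\tau^{-1/a}<R_y$. Chebyshev's inequality proves (c):
$$|\{h>\tau\}|\le|B_r|+C\tau^{-m}r^{n-am}\le C\tau^{-n/a}.$$

The gradient taken away from $y$ is also the weak gradient across $y$. To see this, integrate by parts against $\chi_\varepsilon\phi$, where $\phi$ is a test function and $\chi_\varepsilon$ is a smooth cutoff that equals $0$ on $B_\varepsilon$ and $1$ outside $B_{2\varepsilon}$. By (b), the term containing $D\chi_\varepsilon$ is $O(\varepsilon^{-1}\|G(\cdot,y)\|_{L^1(B_{2\varepsilon})})=O(\varepsilon)$. Hence $G(\cdot,y)\in W^{1,1}_{\rm loc}(\Omega)$.

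The first part of (G2) follows from (a). For the second, take $s<\min\{r,R_y\}$, so that
$$(1-\zeta)G_k(\cdot,y)=(1-\zeta)K^k_{y,s}.$$
We have $K^k_{y,s}\in Y_0^{1,2}(\Omega)$, and multiplication by $1-\zeta$ is bounded on $Y^{1,2}(\Omega)$. So this function is a $Y^{1,2}$ limit of test functions $\psi$ that vanish on $B_r$. Each such $\psi$ is the limit, as $t\uparrow1$, of the dilates $\psi(y+t(\cdot-y))$. These lie in $C_c^\infty(\Omega\setminus\overline{B_r})$ for $t$ close to $1$, which proves (G2).

### Step 3. The equation: (G1) and (G3)

Both properties are cases of one formula.

**Lemma.** *Let $\ell>n/2$, $f\in L^{2_*}(\Omega)\cap L^\ell_{\rm loc}(\Omega)$ and $g=(g^\beta)\in L^2(\Omega)\cap L^{2\ell}_{\rm loc}(\Omega)$. Let $u\in X$ be the solution of*
$$\mathcal B[w,u]=\int_\Omega f\cdot w+g^\beta\cdot D_\beta w\qquad\text{for all }w\in X.\tag{7}$$
*Then $u(y)$ exists at every $y\in\Omega$, and*
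$$u^k(y)=\int_\Omega f\cdot G_k(\cdot,y)+g^\beta\cdot D_\beta G_k(\cdot,y),\tag{8}$$
*where the integral converges absolutely.*

*Proof.* Fix $y$ and a radius $r_0<R_y$ with $\overline{B_{r_0}}\subset\Omega$. Put $r_j=2^{-j}r_0$, and split $\Omega\setminus\{y\}$ into
$$E_0=\Omega\setminus B_{r_0},\qquad E_j=B_{r_{j-1}}\setminus B_{r_j}\quad(j\ge1).$$

Let $a_j=\|f\|_{L^{2_*}(E_j)}+\|g\|_{L^2(E_j)}$. For $j\ge1$, Hölder's inequality gives
$$r_j^{1-n/2}a_j\le Cr_j^{2-n/\ell}\|f\|_{L^\ell(B_{r_0})}+Cr_j^{1-n/(2\ell)}\|g\|_{L^{2\ell}(B_{r_0})}.$$
Both exponents on the right are positive, so
$$\sum_{j\ge0}r_j^{1-n/2}a_j<\infty.\tag{9}$$
Together with (a) and Hölder's inequality on each $E_j$, this shows that the integral in (8) converges absolutely.

Let $u_j\in X$ solve (7) with data $f1_{E_j}$ and $g1_{E_j}$. Then $\|u_j\|\le Ca_j$. Thus $\sum_j u_j$ converges in $X$, and its sum is $u$ by uniqueness.

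The data of $u_j$ vanish on $B_{r_j}$, so $u_j\in S^*_{r_j}(y)$. By (2) and (6),
$$u_j^k(y)=\mathcal B[K^k_{y,r_j},u_j]=\int_{E_j}f\cdot G_k(\cdot,y)+g^\beta\cdot D_\beta G_k(\cdot,y).\tag{10}$$

By (1) and (9), the series $\langle u\rangle_{B_\rho}=\sum_j\langle u_j\rangle_{B_\rho}$ converges uniformly in $\rho$. Letting $\rho\to0$ gives $u(y)=\sum_ju_j(y)$. Summing (10) now gives (8). ∎

Taking $g=0$ proves (G3).

For (G1), let $\phi\in C_c^\infty(\Omega)$. By the definition of $\mathcal B$, the function $u=\phi$ satisfies (7) with
$$f=(b^\alpha)^TD_\alpha\phi+V^T\phi\in L^p,\qquad g^\beta=(A^{\alpha\beta})^TD_\alpha\phi+(c^\beta)^T\phi\in L^{2p}.$$
These data have compact support in $\Omega$, and $p>n/2>2_*$. So the Lemma applies with $\ell=p$, and (8) reads $\phi^k(y)=\mathcal B[G_k(\cdot,y),\phi]$.

### Step 4. Continuity and uniqueness

Let $x,y,z,R,R_0$ be as in (e). For $w\in B_{R/2}(x)$, each of $R_w$, $R_y$ and $|w-y|$ exceeds $R/2$. So (d) gives
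$$|G(w,y)|\le CR^{2-n}\qquad(w\in B_{R/2}(x)).\tag{11}$$
This already proves (e) when $|x-z|\ge R/4$.

Otherwise, take $r<\min\{R_y,|x-y|-R_0\}$. On $B_{R_0}(x)$ we have $G_k(\cdot,y)=K^k_{y,r}$, and $K^k_{y,r}\in S_{R_0}(x)$ by (4). Applying (H) with radius $R/2$ and using (11) proves (e).

For joint continuity at $(x,y)$, write
$$|G(x',y')-G(x,y)|\le|G(x',y')-G(x,y')|+|G^*(y',x)^T-G^*(y,x)^T|.$$
Apply (e) to $G$ on a fixed small ball about $x$, and to $G^*$ on a fixed small ball about $y$. The first bound is uniform for $y'$ near $y$. Hence both terms tend to zero as $(x',y')\to(x,y)$.

Finally, let $\widetilde G$ be another Green matrix. By density and coercivity, $L^*u=f$ has only one solution in $X$. Apply (G3) to the countably many data $f=1_Qe_l$, where $Q\subset\Omega$ is a closed cube with rational vertices. For almost every $y$, we obtain
$$\int_Q\big(G(x,y)-\widetilde G(x,y)\big)\,dx=0\qquad\text{for all such }Q.$$
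So for almost every $y$, $G(\cdot,y)=\widetilde G(\cdot,y)$ almost everywhere. If $\widetilde G$ is continuous, then $\widetilde G=G$ at every point off the diagonal. The Theorem is proved. ∎

## 4. Remarks

**1. The model case.** For $L=-\Delta$ on $\mathbb R^n$, the kernel is $K_{y,r}(x)=c_n\max\{|x-y|,r\}^{2-n}$, the potential of a uniformly charged sphere. Identity (5) is then Newton's theorem that two mutually exterior spherical shells interact like point charges.

**2. The representation theorem.** Apply the Lemma to $L^*$ with $g=0$, and use symmetry. For $f\in L^{2_*}\cap L^\ell_{\rm loc}$ with $\ell>n/2$, the solution $u\in X$ of $Lu=f$ satisfies
$$u(x)=\int_\Omega G(x,y)f(y)\,dy .$$
This is Theorem 3.8 of [DHM], now in every domain and at every point.

**3. Dropping (H).** Assume only (E) and (M), with arbitrary radii $R_y>0$. By Hahn–Banach, extend the ordinary limit to a norm-one linear functional $\operatorname{LIM}$ on bounded sequences. Define
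$$u(y)=\operatorname{LIM}_{i}\,\langle u\rangle_{B_{1/i}(y)}$$
componentwise, whenever these averages are bounded.

This is still a representative of $u$, and the bounds in (1) still hold. Moreover, $\operatorname{LIM}$ commutes with uniformly convergent series. Steps 1–3 and the almost-everywhere uniqueness argument therefore apply unchanged. They give a Green matrix satisfying (a)–(d), which includes Proposition 3.5 of [DHM], and they also give the symmetry relation.
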